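\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\E}{\mathop{\mathsf{E}{}}\nolimits}
\providecommand{\prob}{\mathop{\mathsf{P}{}}\nolimits}
\providecommand{\cov}{\mathop{\mathrm{cov}{}}\nolimits}
\providecommand{\diam}{\mathop{\mathrm{diam}{}}\nolimits}
\providecommand{\e}{\mathrm{e}}
\providecommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert #1 \rvert}
\providecommand{\scal}[1]{\langle #1 \rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\title{The optimal constant in the chaining bound for cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehec proved that the cover time of a Markov chain, reversible or not, is at most a constant times the square of Talagrand's functional for the square root of the commute distance. Equivalently, it is $O(W^2)$, where $W$ is the expected maximum of the Gaussian process whose increments have the commute times as variances. We prove the bound $(\frac12+o(1))W^2$ for every chain and every finite set of states, as soon as $W^2$ is large compared with the commute times. The constant is optimal, since reversible chains attain it. In particular, to first order, a chain covers its state space at least as fast as its additive symmetrization, provided that the cover time of the latter is large compared with its hitting times.
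\end{abstract}

\section{Introduction}
Consider an irreducible, positive recurrent Markov chain $X$ on a countable set $M$, with transition matrix $P$ and invariant probability $\pi$. Write $T(y)$ for the hitting time of $y$, which is $0$ if $X_0=y$, and put
\[
H(x,y)=\E_xT(y),\qquad d(x,y)=H(x,y)+H(y,x).
\]
The function $H$ satisfies the triangle inequality, and $d$ is the \emph{commute distance}. In what follows $A$ is a finite subset of $M$ with at least two points, $D=\max_{x,y\in A}d(x,y)$, and
\[
T_{cov}(A)=\max_{x\in A}T(x),\qquad \cov(A)=\max_{o\in A}\E_oT_{cov}(A).
\]
How large can $\cov(A)$ be, given the metric space $(A,d)$? A general upper bound is known, with an unspecified universal factor. Our aim is to determine this factor. The letter $C$ stands for universal constants, whose values may change from one occurrence to the next.

\subsection*{The Gaussian width}
Doyle and Steiner~\cite{DS} observed that $\sqrt d$ is a Euclidean distance, even without reversibility. We recall why in Section~\ref{sec-geo}. We therefore regard $A$ as a subset of a Euclidean space in which $\abs{x-y}^2=d(x,y)$. Balls and the symbol $\diam$ refer to the Euclidean norm. Let $g$ be a standard Gaussian vector and set
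\[
W=W(A)=\E\max_{x\in A}\scal{g,x}.
\]
This number depends only on $(A,d)$. Looking at two points shows that $D\leq C W^2$.

Talagrand's functional $\gamma_2(A,\sqrt d)$ is the infimum of
\[
\max_{x\in A}\sum_{k\geq0}2^{k/2}\diam A_k(x)
\]
over nested partitions $(\mathcal A_k)$ of $A$ with $\mathcal A_0=\{A\}$ and $\abs{\mathcal A_k}\leq2^{2^k}$. Here $A_k(x)$ is the cell of $\mathcal A_k$ containing $x$. The majorizing measure theorem~\cite{TALA} states that
\begin{equation}\label{mm}
W/C\leq\gamma_2(A,\sqrt d)\leq CW .
\end{equation}
We need two more facts about a finite centered Gaussian family $(\zeta_x)$, see~\cite[Chapter 2]{AT}. By the Sudakov--Fernique inequality, $\E\max\zeta_x$ is a non-decreasing function of the numbers $\E(\zeta_x-\zeta_y)^2$. By Gaussian concentration, if all the variances are at most $\rho^2$, then $\max\zeta_x$ exceeds its mean by $t$ or more with probability at most $\e^{-t^2/2\rho^2}$.

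\subsection*{Earlier results}
After the work of Matthews~\cite{MAT}, of Kahn, Kim, Lov\'asz and Vu~\cite{KKLV} and of Barlow, Ding, Nachmias and Peres~\cite{BDNP}, it was shown by Ding, Lee and Peres~\cite{DLP} that the cover time of a reversible chain is of order $W^2$. They also proved the upper half of the next theorem. The matching lower asymptotics are due to Ding~\cite{DING} for trees and graphs of bounded degree, and the full statement to Zhai~\cite{ZHAI}.
\begin{thm}\label{zhai}
If $M$ is finite, $A=M$ and $X$ is reversible, then
\[
\bigl\lvert\cov(M)-\tfrac12W^2\bigr\rvert\leq CW\sqrt D .
\]
\end{thm}
The proof uses the Ray--Knight isomorphism between local times and the Gaussian free field, which requires reversibility. For general chains, Lehec~\cite{LEHEC} obtained the following by a chaining argument.
\begin{thm}\label{lehec}
For every chain and every $A$ we have $\cov(A)\leq C\,[\gamma_2(A,\sqrt d)]^2$. Equivalently, $\cov(A)\leq CW^2$.
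\end{thm}
More recently, Q.~Ding and Anantharam~\cite{DA} used non-reversible isomorphism theorems to compare the cover time of a chain with that of its symmetrization. Their bound loses a universal constant and a further factor depending on the chain.

\subsection*{Results of this article}
We show that Theorem~\ref{lehec} holds with the constant of Theorem~\ref{zhai}.
\begin{thm}\label{main}
There are universal constants $C$ and $\kappa\in(0,1/2]$ such that, for every irreducible positive recurrent chain and every finite set $A$,
\[
\cov(A)\leq\frac{W^2}2\Bigl(1+C\Bigl(\frac D{W^2}\Bigr)^{\kappa}\Bigr).
\]
\end{thm}
By Theorem~\ref{zhai}, this is asymptotically an equality for every sequence of finite reversible chains with $A=M$ and $D=o(W^2)$. Here are two consequences whose statements involve no Gaussian process.
\begin{cor}\label{coro}
\begin{enumerate}
\item For every chain and every $A$,
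\[
\cov(A)\leq\Bigl(\frac12+\frac C{(\log\abs A)^{\kappa}}\Bigr)D\log\abs A .
\]
\item Let $M$ be finite and let $P^*$ be the time reversal of $P$. Let $\cov_s$ and $D_s$ be the cover time and the largest commute time of the reversible chain $(P+P^*)/2$. Then
\[
\cov(M)\leq\bigl(1+C(D_s/\cov_s)^{\kappa}\bigr)\cov_s .
\]
\end{enumerate}
\end{cor}
The first inequality is Matthews' bound, with half the largest commute time in place of the largest hitting time. The second one, combined with~\cite{DPRZ}, shows for instance that the random walk on any Eulerian orientation of the torus $\mathbb Z_n^2$ has cover time at most $(4/\pi+o(1))\,n^2\log^2n$.

Theorem~\ref{main} follows from an estimate on local times. Let the chain make its steps at the times of a Poisson process of rate one. This changes neither $H$ nor $\cov(A)$. Put
\[
L_t(x)=\frac1{\pi(x)}\int_0^t\mathbf 1_{\{X_s=x\}}\,ds .
\]
\begin{thm}\label{local}
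Let $o\in A$, $\eps\in(0,1/2]$ and $u\geq0$. With $\prob_o$-probability at least $1-\e^{-u}$, the inequality
\[
\sqrt{L_t(o)}\leq(1+\eps)\Bigl(\sqrt{L_t(x)}+\frac W{\sqrt2}\Bigr)+\eps^{-C}\sqrt{D(1+u)}
\]
holds for all $x\in A$ and all $t$ such that $X_t=o$.
\end{thm}
\begin{rems}
\begin{enumerate}
\item Theorem~\ref{main} has no converse. When all the commute times are equal, the ratio $2\cov(M)/W^2$ can still converge to any number in $(0,1)$. Also, Theorem~\ref{local} becomes false if $L_t(o)$ and $L_t(x)$ are exchanged. Both facts are checked in the appendix.
\item Our exponent $\kappa$ is small. We have not been able to decide whether one can take $\kappa=1/2$, as in the reversible case.
\end{enumerate}
\end{rems}

Chaining usually loses a constant factor, both in the upper bound and in the comparison with the Gaussian process. To avoid the second loss we prove in Section~\ref{sec-geo} that commute distances resemble tree distances. This leads to a sequence of partitions (Section~\ref{sec-part}) from which $W$ can be bounded below with the right constant (Section~\ref{sec-low}). To avoid the first loss, we represent each cell by a long sequence of points rather than by one point. Along this sequence $H$ takes essentially two values, $\alpha$ forwards and $\beta$ backwards. The deviations of local times can then be computed (Section~\ref{sec-up}). They are governed by logarithmic means, whereas the Gaussian process sees the arithmetic mean $(\alpha+\beta)/2$, and the comparison between the two goes in the right direction.

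Until the end of the proof of Theorem~\ref{local} we fix $o\in A$ and
\[
0<\eps\leq\frac1{100},\qquad\lambda=\sqrt{1-\eps^2/64}.
\]
It is enough to prove that theorem for such $\eps$, with $1+C\eps$ in place of $1+\eps$. Since $1-\lambda\geq\eps^2/128$, every sum of the form $\sum_j\lambda^j(j+1)^C$ is bounded by a universal power of $1/\eps$.

\section{The commute distance}\label{sec-geo}
\subsection*{Green functions}
Let $V\subset M$ be finite and let $P_V$ be the transition matrix of the chain watched on $V$. Put $c(x,y)=\pi(x)P_V(x,y)$ for $x\neq y$ and $c(x,x)=0$, and extend $c$ additively to pairs of sets. The restriction of $\pi$ is invariant for $P_V$, so $c(S,V\setminus S)=c(V\setminus S,S)$ for every $S\subset V$. Hence the matrix $\Lambda=\mathrm{diag}(\pi)(I-P_V)$ and its transpose both have the quadratic form
\[
\mathcal E(f)=\frac12\sum_{x,y\in V}c(x,y)\bigl(f(x)-f(y)\bigr)^2 .
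\]
If $Y$ is a proper subset of $V$, the restriction of $\Lambda$ to $Y\times Y$ is invertible. The entry $(x,y)$ of its inverse is the mean number of visits to $y$, starting from $x$ and before hitting $V\setminus Y$, divided by $\pi(y)$.

Let $T^+$ denote first positive hitting times for the discrete chain. The Markov property at $T^+(V)$ and the identity $\E_yT^+(y)=1/\pi(y)$ give
\begin{equation}\label{poisson}
\bigl(\Lambda H(\cdot,y)\bigr)(x)=\pi(x)\E_xT^+(V)-\mathbf 1_{\{x=y\}},\qquad x,y\in V.
\end{equation}
Fix $x_0\in V$ and let
\[
G(x,y)=H(x,x_0)+H(x_0,y)-H(x,y).
\]
This vanishes when $x$ or $y$ is $x_0$. By~\eqref{poisson}, on $V\setminus\{x_0\}$ it is the inverse of the restriction of $\Lambda$. By the triangle inequality,
\[
0\leq G(x,y)\leq G(y,y)=d(x_0,y).
\]
The interpretation of $G(y,y)$ as a number of visits yields, for $y\neq x_0$,
\begin{equation}\label{escape}
\frac1{d(x_0,y)}=\pi(y)\prob_y\bigl(T(x_0)<T^+(y)\bigr)\leq c(y,V).
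\end{equation}
For every vector $q$ indexed by $V\setminus\{x_0\}$ we have
\begin{equation}\label{energy}
\mathcal E(Gq)=\mathcal E(G^Tq)=q^TGq .
\end{equation}
Thus the matrix $G(x,y)+G(y,x)=d(x,x_0)+d(y,x_0)-d(x,y)$ is positive semidefinite. This is the argument of~\cite{DS} for the existence of the Euclidean embedding. When $V\subset A$, polarization gives
\begin{equation}\label{polar}
2\scal{x-x_0,y-x_0}=G(x,y)+G(y,x).
\end{equation}
\begin{lem}\label{bessel}
If $V\subset A$, then $\mathcal E(\scal{\cdot,w})\leq\abs w^2$ for every vector $w$.
\end{lem}
\begin{proof}
After an orthogonal projection, which changes $\scal{\cdot,w}$ on $V$ by a constant, we may assume that $w=\sum_{y\neq x_0}q(y)(y-x_0)$. By~\eqref{polar} we have $\scal{\cdot-x_0,w}=\frac12(Gq+G^Tq)$ and $\abs w^2=q^TGq$. Now use~\eqref{energy} and the convexity of $\mathcal E$.
\end{proof}

\subsection*{Neighborhoods of caps}
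Let $B\subset A$ be contained in a ball of radius $\rho$. We move the origin to the center of this ball and divide all vectors by $\rho$. Accordingly we divide $d$ and $G$ by $\rho^2$, and multiply $c$ and $\Lambda$ by $\rho^2$. The relations above between these objects are preserved, and now $d\leq4$ on $B$.

Call $x,y\in B$ \emph{adjacent} if $\scal{x,y}\geq\eps$. A \emph{cap of level} $t\in(0,1)$ is a set
\[
\Gamma(w,t)=\{x\in B:\scal{x,w}\geq t\},\qquad\abs w\leq1 .
\]
It is contained in the ball with center $tw$ and radius $\sqrt{1-t^2}$. The next lemma is the key geometric fact.
\begin{lem}\label{caps}
Let $0<\delta<t$. The set of points adjacent to some point of $\Gamma(w,t)$ is covered by $\Gamma(w,t-\delta)$ and at most $C\eps^{-2}\delta^{-4}$ caps of level $\eps/4$.
\end{lem}
\begin{proof}
We may assume that $\Gamma(w,t)$ contains a point $x_0$. For $k=1,2,\dots$ and as long as possible, choose adjacent points $x_k\in\Gamma(w,t)$ and $y_k\in B$ such that $y_k$ lies in none of the caps
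\[
\Gamma(w,t-\delta),\qquad\Gamma(\pm x_0,\eps/4),\qquad\Gamma(x_i,\eps/4)\quad(1\leq i<k).
\]
For $1\leq i<k$ we then have
\begin{equation}\label{mixed}
\scal{y_i-y_k,x_i-x_0}\geq\eps/4 .
\end{equation}
In particular the $y_k$ are distinct. We must bound the number $n$ of steps.

The sets $S=\{x_0,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ are disjoint. We watch the chain on $V=S\cup Y$ and put $c_0=c(Y,S)=c(S,Y)$. The function $\scal{\cdot,w}$ drops by at least $\delta$ from $S$ to $Y$, so Lemma~\ref{bessel} gives $c_0\leq\delta^{-2}$. By~\eqref{escape},
\begin{equation}\label{inside}
c(Y,Y)\geq n/4-c_0 .
\end{equation}
Let $G_Y$ be the inverse of the restriction of $\Lambda$ to $Y$, extended by zero. For $z\in Y$,
\begin{equation}\label{GY}
\mathcal E(G_Y(\cdot,z))=\mathcal E(G_Y(z,\cdot))=G_Y(z,z)\leq G(z,z)\leq4 .
\end{equation}
If $x\in S$, then $\Lambda G(\cdot,x)$ and $\Lambda^TG(x,\cdot)$ vanish on $Y$. Therefore, for $y\in Y$,
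\begin{align*}
G(y,x)&=\sum_{z\in Y,\,v\in S}G_Y(y,z)\,c(z,v)\,G(v,x),\\
G(x,y)&=\sum_{z\in Y,\,v\in S}G(x,v)\,c(v,z)\,G_Y(z,y).
\end{align*}
We insert these formulas in~\eqref{polar} and use~\eqref{mixed} and $0\leq G\leq4$. For all distinct $y,y'\in Y$ we get
\[
\frac\eps8\leq\sum_{z\in Y}\Bigl(c(z,S)\,\abs{G_Y(y,z)-G_Y(y',z)}+c(S,z)\,\abs{G_Y(z,y)-G_Y(z,y')}\Bigr).
\]
The weights on the right add up to $2c_0$. Apply the Cauchy--Schwarz inequality, multiply by $c(y,y')$ and sum over $y,y'$. By~\eqref{GY} the outcome is
\[
(\eps/8)^2\,c(Y,Y)\leq32\,c_0^2 .
\]
Together with~\eqref{inside} this gives $n\leq C\eps^{-2}\delta^{-4}$.
\end{proof}
\begin{cor}\label{paths}
The points that can be reached from a given $x\in B$ by $n\geq 1$ steps between adjacent points are covered by $(Cn/\eps)^{6n}$ balls of radius $\lambda$.
\end{cor}
\begin{proof}
After one step we are in $\Gamma(x,\eps/4)$. Apply Lemma~\ref{caps} repeatedly with $\delta=\eps/8n$. Each step multiplies the number of caps by at most $Cn^4\eps^{-6}$, and all the levels stay above $\eps/8$.
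\end{proof}

\section{The partitions}\label{sec-part}
A \emph{coloring} of a family of sets gives a color to each set and a positive weight to each color, the total weight being at most $1$. The \emph{cost} of a color of weight $p$ is $\log(1/p)$. We often use the following operation. Cut each set into at most $Q$ numbered parts, let the new color of a part be the pair formed by the old color and the number, and divide the weights by $Q$. This adds $\log Q$ to the costs, and distinct parts with the same new color come from distinct sets with the same old color.

Put $R=\lceil\eps^{-6}\rceil$. We start with the classical ball growing argument, see~\cite{AW,LS}.
\begin{lem}\label{growing}
The vertices of a graph of order at most $N$ can be partitioned into clusters, each within distance $R-1$ of some vertex, and the clusters can be given at most $1+N^{1/R}\log N$ colors, so that no edge joins distinct clusters of the same color.
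\end{lem}
\begin{proof}
When a new color is started, declare all uncolored vertices available. Pick an available vertex and consider the balls around it in the graph induced on the available vertices. For some $r\leq R-1$, the ball of radius $r+1$ is at most $N^{1/R}$ times as large as the ball of radius $r$. Make the smaller ball a cluster of the current color, and make the larger one unavailable. Repeat until nothing is available. Each color thus takes a proportion at least $N^{-1/R}$ of the uncolored vertices, and the bound follows.
\end{proof}
Using~\eqref{mm}, fix partitions $(\mathcal A_k)$ as in the definition of $\gamma_2$ such that
\begin{equation}\label{admissible}
\sum_{k\geq0}2^{k/2}\diam A_k(x)\leq CW,\qquad x\in A .
\end{equation}
They will only serve to control an error term. Let $k(x,\rho)$ be the least $k$ such that $\diam A_k(x)\leq\rho$.
\begin{lem}\label{onescale}
Let $B\subset A$ lie in a ball of radius $\rho$. There is a colored partition of $B$ into pieces, each lying in a ball of radius $\lambda\rho$, with the following properties. Points $x,y$ in distinct pieces of the same color satisfy $d(x,y)\geq2(1-2\eps)\rho^2$. The color of the piece containing $x$ costs at most $\eps^{-C}+C2^{k(x,\rho)}/R$.
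\end{lem}
\begin{proof}
Normalize as in the previous section. The points with $\abs x\leq\lambda$ form one piece, which receives its own color, of weight $1/2$. Let $B'$ be the rest of $B$. Two points of $B'$ at Euclidean distance at most $1$ are adjacent, and in particular each point of $B'$ is adjacent to itself. Non-adjacent points of $B'$ satisfy $\abs{x-y}^2\geq2\lambda^2-2\eps\geq2(1-2\eps)$.

Fix $k$. The partition $\mathcal A_k$ cuts $\{x\in B':k(x,\rho)=k\}$ into at most $N=2^{2^k}$ blocks of pairwise adjacent points. Join two blocks if they contain adjacent points, and apply Lemma~\ref{growing} to this graph. All the points of a cluster can be reached from one point in $2R$ steps. By Corollary~\ref{paths}, the cluster can be cut into at most $\exp(\eps^{-C})$ numbered pieces lying in balls of radius $\lambda$.

Use different colors for different values of $k$, and share the weight $2^{-k-2}$ equally among the colors used for $k$. Each of them costs at most
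\[
(k+2)\log2+\log(1+N^{1/R}\log N)+\eps^{-C}.
\]
We conclude using $\log N\leq2^k$ and $k\leq2^k/R+\log_2R$.
\end{proof}
For $j\geq0$ set
\[
m_j=(j+1)^3\lceil\eps^{-2}\rceil,\qquad\rho_j=\lambda^j\sqrt{m_0D},\qquad\omega_j=\rho_j^2/m_j ,
\]
and fix $J$ such that $\rho_J<1/2$. A ball of radius $\rho_J$ contains at most one point of $A$.
\begin{prop}\label{tree}
There are nested partitions $\mathcal B_0=\{A\},\mathcal B_1,\dots,\mathcal B_J$ of $A$ with the following structure. Each cell $B\in\mathcal B_j$ carries two numbers $\alpha,\beta\geq0$ and a sequence $z_1,\dots,z_{m_j}$ of points of $A$, called its probes. These need not be distinct or belong to $B$. Let $B^+$ be the union of $B$ and its probes.
\begin{enumerate}
\item[(a)] $B^+$ lies in a ball of radius $\rho_j$. For $j=0$, all the probes equal $o$ and $\alpha=\beta=0$.
\item[(b)] If $x\in B$, or if $x=z_l$ with $l>k$, then
\[
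\abs{H(z_k,x)-\alpha}\leq\omega_j,\qquad\abs{H(x,z_k)-\beta}\leq\omega_j .
\]
\item[(c)] If $z$ is a probe of a strict ancestor of $B$, then $H(z,\cdot)$ and $H(\cdot,z)$ oscillate by at most $\omega_j$ on $B^+$.
\item[(d)] If $j<J$, the children of $B$ are colored. Points $x,y$ in distinct children of the same color satisfy $d(x,y)\geq2(1-2\eps)\rho_j^2$.
\item[(e)] Let $B_j(x)$ be the cell of $\mathcal B_j$ containing $x$, and $e_j(x)$ the cost of its color. Then
\[
\sum_{j=1}^J\rho_{j-1}\sqrt{e_j(x)}\leq C\eps W+\eps^{-C}\sqrt D,\qquad x\in A.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Since $\omega_0=D$, the root satisfies (a)--(c). Let $B\in\mathcal B_j$ with $j<J$, and write $m=m_{j+1}$ and $\omega=\omega_{j+1}$. Apply Lemma~\ref{onescale} to $B$ with $\rho=\rho_j$. On each piece we have $H\leq d\leq4m\omega$. We cut the pieces twice more.

First, by the triangle inequality, each of the $2(m_0+\dots+m_j)$ functions occurring in (c) oscillates by at most $4m\omega$ on a piece. For each function, cutting into at most $4m$ parts reduces the oscillation to $\omega$.

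Next we proceed as in the usual proof of Ramsey's theorem. In every current part choose a pivot $z$, and cut the part according to the label
\[
\bigl(\lfloor H(z,\cdot)/\omega\rfloor,\lfloor H(\cdot,z)/\omega\rfloor\bigr)\in\{0,\dots,4m\}^2 .
\]
The pivot is not removed. Do this $m(4m+1)^2$ times. The final parts are the children of $B$. A child arises from a sequence of pivots and labels, and the label attached to a pivot is shared by all later pivots and all points of the child. Some label occurs $m$ times. Take the corresponding pivots, in order, as probes, and take $\omega$ times this label as $(\alpha,\beta)$. Then (a)--(c) hold.

Each piece has been cut into at most $Q$ children, where $\log Q\leq((j+1)/\eps)^C$. Refining the colors accordingly, we obtain (d) and
\[
e_{j+1}(x)\leq((j+1)/\eps)^C+C\eps^6\,2^{k(x,\rho_j)} .
\]
The first term contributes at most $\eps^{-C}\sqrt D$ to (e). For the second one, note that $k(x,\rho_j)=k\geq1$ implies $\rho_j<\diam A_{k-1}(x)$. Summing geometric series and using~\eqref{admissible},
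\[
\sum_j\rho_j2^{k(x,\rho_j)/2}\leq\frac1{1-\lambda}\Bigl(\rho_0+\sum_{k\geq1}2^{k/2}\diam A_{k-1}(x)\Bigr)\leq C\eps^{-2}(\rho_0+W).
\]
This proves (e).
\end{proof}
Any $m$ points in a ball of radius $\rho$ satisfy $\sum_{k<l}\abs{z_k-z_l}^2\leq m^2\rho^2$. So (a) and (b) imply, for every cell of $\mathcal B_j$,
\begin{equation}\label{alphabeta}
\frac{\alpha+\beta}2\leq\frac{m_j}{m_j-1}\rho_j^2+\omega_j\leq(1+\eps)\rho_j^2 .
\end{equation}

\section{The Gaussian lower bound}\label{sec-low}
Put $a_j=\rho_{j-1}^2-\rho_j^2$ for $1\leq j<J$ and $a_J=\rho_{J-1}^2$, so that $\sum_{i>j}a_i=\rho_j^2$ for $j<J$.
\begin{defi}
For sequences $0=h_0\leq h_1\leq\dots\leq h_J$ and $0<\theta_1\leq\dots\leq\theta_J$, let
\[
\Phi(\theta,h)=\sum_{j=1}^J\Bigl(\frac{a_j\theta_j}2+\frac{h_j-h_{j-1}}{\theta_j}\Bigr),\qquad U(h)=\inf_\theta\Phi(\theta,h).
\]
\end{defi}
This is a form of the ground state energy of the generalized random energy model, see~\cite{CCP}.
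\begin{lem}\label{U}
The functional $U$ is non-decreasing, subadditive and continuous, and $U(th)=\sqrt t\,U(h)$ for $t>0$. Moreover
\begin{equation}\label{Ubounds}
\sum_j\sqrt{2a_j(h_j-h_{j-1})}\leq U(h)\leq\sum_j\rho_{j-1}\sqrt{2(h_j-h_{j-1})}.
\end{equation}
Finally, for each $h$ there are $\theta_1,\dots,\theta_J\geq0$ such that
\begin{equation}\label{primal}
\sum_{i\leq j}\frac{a_i\theta_i^2}2\leq h_j\quad\text{for all }j,\qquad\sum_{j}a_j\theta_j\geq U(h).
\end{equation}
\end{lem}
\begin{proof}
Monotonicity follows by summation by parts, homogeneity by scaling $\theta$, and subadditivity from $\Phi(\theta+\theta',h+h')\leq\Phi(\theta,h)+\Phi(\theta',h')$. The lower bound in~\eqref{Ubounds} holds term by term. For the upper bound we may assume, by subadditivity, that $h$ has a single jump, at $j$. Let then $\theta_i$ tend to $0$ for $i<j$ and be the optimal constant for $i\geq j$. These properties give $\abs{U(h)-U(h')}\leq\rho_0\sqrt{2\max_j\abs{h_j-h'_j}}$, hence continuity.

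For~\eqref{primal}, let $\theta_j^2/2$ be the successive slopes of the greatest convex minorant of the points $(a_1+\dots+a_j,h_j)$, $0\leq j\leq J$. The first condition is clear. The minorant passes through the given points at both ends of each maximal interval of constant slope, so $\Phi(\theta,h)=\sum a_j\theta_j$. If the first slopes vanish, then so do the corresponding $h_j$, and this identity holds as a limit.
\end{proof}
For a probability measure $\mu$ on $A$ and a point $x$ of its support, put
\[
h^\mu_j(x)=\log\frac1{\mu(B_j(x))}.
\]
\begin{prop}\label{measure}
There is a probability measure $\mu$ with support $A$ such that
\begin{equation}\label{good}
U(h^\mu(x))\leq(1+C\eps)W+\eps^{-C}\sqrt D
\end{equation}
for every $x\in A$.
\end{prop}
\begin{proof}
Let $\mathcal C_x$ be the set of probability measures $\mu$ such that $\mu(x)>0$ and~\eqref{good} holds at $x$. This set is closed, because $U$ is continuous and, by~\eqref{Ubounds}, $U(h^\mu(x))$ tends to infinity when $\mu(x)$ tends to $0$. We shall prove that every $\mu$ belongs to $\mathcal C_x$ for some $x$ in its support. By the Knaster--Kuratowski--Mazurkiewicz lemma, closed subsets of a simplex with this property have a common point, which is the desired measure.

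Fix $\mu$. In every cell $B$ of level less than $J$ and of positive mass, select a color whose conditional mass given $B$ is at least its weight. This is possible since the weights add up to at most $1$. Descend from the root, moving at each step to a child of the selected color with probability proportional to its mass. Let $\nu$ be the law of the point reached and let $A'$ be its support. For $x\in A'$ we have $\mu(x)>0$ and
\[
h^\mu_j(x)\leq h^\nu_j(x)+e_1(x)+\dots+e_j(x).
\]
By Lemma~\ref{U} and property (e), it is enough to show that
\begin{equation}\label{Umin}
U_*:=\min_{x\in A'}U(h^\nu(x))\leq\frac W{1-2\eps}+\frac{C\rho_0}{\sqrt\eps}.
\end{equation}

Attach independent centered Gaussian variables to the cells, with variance $a_j$ at level $j\geq1$. Let $\xi_j(x)$ be the variable of $B_j(x)$, and let $\zeta_x=\sum_j\xi_j(x)$. If $x\neq y$ are in $A'$ and their last common cell has level $j$, then $\E(\zeta_x-\zeta_y)^2=2\rho_j^2$. By (d) and the Sudakov--Fernique inequality,
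\begin{equation}\label{SF}
\sqrt{1-2\eps}\,\E\max_{x\in A'}\zeta_x\leq W .
\end{equation}

We bound this maximum from below by a weighted second moment argument, in the manner of Lyons~\cite{LYONS}. For $x\in A'$ let $\theta(x)$ be given by~\eqref{primal} for the sequence $(1-2\eps)h^\nu(x)$, and set
\[
Z_j(x)=\exp\sum_{i\leq j}\Bigl(\theta_i(x)\xi_i(x)-\frac{a_i\theta_i(x)^2}2\Bigr).
\]
Let $F_x$ be the event that
\[
\zeta_x\geq\sqrt{1-2\eps}\,U_*\qquad\text{and}\qquad Z_j(x)\leq\e^{1/\eps}\,\nu(B_j(x))^{\eps-1}\quad\text{for all }j.
\]
Under the probability with density $Z_J(x)$, the variables $\xi'_i=\xi_i(x)-a_i\theta_i(x)$ are independent centered Gaussians with variances $a_i$. So the first condition has probability at least $1/2$. Write $\log Z_j(x)=S_j+V_j$, where
\[
S_j=\sum_{i\leq j}\theta_i(x)\xi_i',\qquad V_j=\sum_{i\leq j}\frac{a_i\theta_i(x)^2}2\leq(1-2\eps)h_j^\nu(x).
\]
As $\exp(\eps S_j-\eps^2V_j)$ is a martingale, we have $S_j\leq\eps V_j+1/\eps$ for all $j$ with probability at least $1-1/\e$. This implies the second condition. Consequently the variable
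\[
Z=\sum_{x\in A'}\nu(x)Z_J(x)\mathbf 1_{F_x}
\]
satisfies $\E Z\geq1/2-1/\e\geq1/8$.

If the last common cell of $x$ and $y$ has level $j$, then $Z_J(y)/Z_j(y)$ has mean one and is independent of $Z_J(x)$. We bound $Z_j(y)$ using the event $F_y$. With the convention $B_{J+1}(x)=\emptyset$, this gives
\[
\E Z^2\leq\e^{1/\eps}\sum_x\nu(x)\sum_{j=0}^J\frac{\nu(B_j(x))-\nu(B_{j+1}(x))}{\nu(B_j(x))^{1-\eps}}\leq\e^{1/\eps}\int_0^1t^{\eps-1}dt=\frac{\e^{1/\eps}}\eps .
\]
Hence $\prob(Z>0)\geq\eps\e^{-1/\eps}/64$. Each $\zeta_x$ has variance $\rho_0^2$, so Gaussian concentration yields
\[
\E\max_{x\in A'}\zeta_x\geq\sqrt{1-2\eps}\,U_*-C\rho_0/\sqrt\eps .
\]
Together with~\eqref{SF}, this is~\eqref{Umin}.
\end{proof}

\section{The upper bound}\label{sec-up}
As in~\cite{KKLV,BDNP,LEHEC}, we follow local times along a branch of the tree of partitions. In order not to lose a constant, we need a deviation inequality involving all the levels of the branch at once.

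\subsection*{A deviation inequality}
Let $1\leq n\leq J$ and let $B_0\supset\dots\supset B_n$ with $B_j\in\mathcal B_j$. Denote by $z_{j,k}$, $\alpha_j$, $\beta_j$ the data carried by $B_j$, and put
\[
\ell_j(t)=\frac1{m_j}\sum_{k=1}^{m_j}L_t(z_{j,k}),\qquad
\psi_j(s)=\int_0^1\frac{dp}{s+p\alpha_j+(1-p)\beta_j},\qquad
\sigma_j=\frac{30\eps}{(j+1)^2}.
\]
Thus $1/\psi_j(s)$ is the logarithmic mean of $s+\alpha_j$ and $s+\beta_j$, and $\psi_j(\infty)=0$. Consider numbers
\begin{equation}\label{sj}
\infty=s_0>s_1\geq\dots\geq s_n,\qquad s_j\geq\eps\rho_{j-1}^2/2\quad(1\leq j\leq n),
\end{equation}
and define the non-negative coefficients
\[
v_j=\frac{\psi_j(s_{j+1})-\psi_j(s_j)}{1+\sigma_j}\quad(0\leq j<n),\qquad
b_j=\frac{\psi_j(s_j)}{1-\sigma_j}\quad(1\leq j\leq n).
\]
\begin{lem}\label{deviation}
For every $h\geq0$,
\[
\prob_o\Bigl(\exists t:\ X_t=o\ \text{ and }\ \sum_{j<n}v_j\ell_j(t)-b_n\ell_n(t)>h\Bigr)\leq\e^{-h}.
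\]
\end{lem}
\begin{proof}
We use the exponential martingale of a positive function $f$, as in Donsker and Varadhan~\cite{DV}. Our $f$ is the potential of suitable charges placed on the probes.

\emph{The charges.} Let $y_0=y_{n+1}=0$, $y_1=1$ and
\[
y_{j+1}=y_j\,\frac{s_j+\beta_j}{s_{j+1}+\beta_j}\qquad(1\leq j<n).
\]
Let $K_j=s_jy_j$ for $1\leq j\leq n$. The relation
\begin{equation}\label{K}
K_j+\beta_jy_j=K_{j+1}+\beta_jy_{j+1}
\end{equation}
holds for $1\leq j<n$, and we define $K_0$ and $K_{n+1}$ by imposing it for $j=0$ and $j=n$. Then $y_0\leq\dots\leq y_n$, $K_0\geq\dots\geq K_n$ and $K_{n+1}\geq K_n>0$.

Fix $0\leq j\leq n$ and write $j'=\min(j+1,n)$, so that $s_{j'}\geq\eps\rho_j^2/2$. Consider the affine function
\[
F_j(y)=K_j+\beta_jy_j-(\beta_j-\alpha_j)y .
\]
For $i\in\{j,j+1\}$ we have $F_j(y_i)=K_i+\alpha_jy_i$. Hence $F_j\geq K_{j'}$ between $y_j$ and $y_{j+1}$. If in addition $1\leq i\leq n$, then $F_j(py_i)=y_i(s_i+p\alpha_j+(1-p)\beta_j)$, so $\int_0^{y_i}dy/F_j(y)=\psi_j(s_i)$. With the convention $s_{n+1}=\infty$ we obtain
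\[
I_j:=\int_{y_{j+1}}^{y_j}\frac{dy}{F_j(y)}=\psi_j(s_j)-\psi_j(s_{j+1}),\qquad\abs{I_j}\leq\frac1{s_{j'}}.
\]
Choose a monotone sequence $y_j=y_{j,0},y_{j,1},\dots,y_{j,m_j}=y_{j+1}$ which cuts this integral into $m_j$ equal parts. The charge of the probe $z_{j,k}$ is $q_{j,k}=y_{j,k-1}-y_{j,k}$. By the mean value theorem,
\begin{equation}\label{charge}
q_{j,k}=\varphi_{j,k}\,I_j/m_j ,
\end{equation}
where $\varphi_{j,k}\geq K_{j'}$ is the value of $F_j$ at some point between $y_{j,k-1}$ and $y_{j,k}$. The charges of level $j$ have a common sign and add up to $y_j-y_{j+1}$. In particular the total charge is zero.

\emph{The potential.} Fix $x\in B_n$ and define, for $z\in M$,
\[
f(z)=K_{n+1}+\sum_{i=0}^n\sum_{l=1}^{m_i}q_{i,l}\bigl(H(z,z_{i,l})-H(x,z_{i,l})\bigr).
\]
We claim that
\begin{equation}\label{claim}
\abs{f(z_{j,k})-\varphi_{j,k}}\leq\sigma_j\varphi_{j,k}.
\end{equation}
Take $z=z_{j,k}$ and split the sum in three.
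\begin{itemize}
\item By (c), applied to $B_j$, the levels $i<j$ contribute at most $\omega_jy_j$ in absolute value.
\item By (b), level $j$ contributes $-\beta_jq_{j,k}+(\alpha_j-\beta_j)(y_{j,k}-y_{j+1})$, up to an error $2\omega_j\abs{y_j-y_{j+1}}$.
\item Let $i>j$. By (c) and (b), applied to $B_i$, the difference $H(z,z_{i,l})-H(x,z_{i,l})$ is within $2\omega_i$ of $H(z,x)-\beta_i$. Also $\abs{H(z,x)-\alpha_j}\leq\omega_j$, and $\beta_i(y_i-y_{i+1})=K_{i+1}-K_i$ by~\eqref{K}. So these levels contribute $\alpha_jy_{j+1}+K_{j+1}-K_{n+1}$, up to an error $\omega_jy_{j+1}+2\sum_{i>j}\omega_i\abs{y_i-y_{i+1}}$.
\end{itemize}
Together with the constant $K_{n+1}$, the main terms add up to $F_j(y_{j,k})-\beta_jq_{j,k}$. By~\eqref{alphabeta} and~\eqref{charge}, this differs from $\varphi_{j,k}$ by at most
\[
2(\alpha_j+\beta_j)\abs{q_{j,k}}\leq\frac{5\rho_j^2\,\varphi_{j,k}}{m_js_{j'}}\leq\frac{10\,\varphi_{j,k}}{\eps m_j}.
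\]
The errors add up to at most $4\sum_{i=j}^n\omega_iy_{i'}$, and for $i\geq j$
\[
\omega_iy_{i'}=\frac{\rho_i^2K_{i'}}{m_is_{i'}}\leq\frac{2K_{j'}}{\eps m_i}\leq\frac{2\varphi_{j,k}}{\eps m_i}.
\]
Since $18\eps^{-1}\sum_{i\geq j}1/m_i\leq27\eps/(j+1)^2$, the claim follows.

\emph{The martingale.} The total charge is zero and $\abs{H(z,z_{i,l})-H(z,o)}\leq D$, so $f$ is bounded on $M$. From $(I-P)H(\cdot,z)=1-\mathbf 1_{\{z\}}/\pi(z)$ we get
\[
(P-I)f=\sum_{j,k}\frac{q_{j,k}}{\pi(z_{j,k})}\mathbf 1_{\{z_{j,k}\}} .
\]
Thus $f$ is harmonic off the probes. By recurrence it is bounded below by its minimum on the probes, which is positive by~\eqref{claim}. Therefore
\[
\frac{f(X_t)}{f(o)}\exp\Bigl(-\int_0^t\frac{(P-I)f}f(X_s)\,ds\Bigr)=\frac{f(X_t)}{f(o)}\exp\Bigl(-\sum_{j,k}\frac{q_{j,k}}{f(z_{j,k})}L_t(z_{j,k})\Bigr)
\]
is a positive martingale of mean one under $\prob_o$. By~\eqref{charge} and~\eqref{claim}, the exponent is at least $\sum_{j<n}v_j\ell_j(t)-b_n\ell_n(t)$. The maximal inequality concludes the proof.
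\end{proof}
The asymmetry of the hitting times is removed by the following observation.
\begin{lem}\label{means}
If $0<s'\leq s$, then
\[
\frac{\psi_j(s)}{\psi_j(s')}\leq\frac{s'+(1+\eps)\rho_j^2}{s+(1+\eps)\rho_j^2}.
\]
\end{lem}
\begin{proof}
Let $a=(\alpha_j+\beta_j)/2$. Averaging the integrand of $\psi_j$ at $p$ and $1-p$ gives
\[
(s+a)\psi_j(s)=\int_0^1\frac{(s+a)^2}{(s+a)^2-(p-\frac12)^2(\alpha_j-\beta_j)^2}\,dp ,
\]
which is non-increasing in $s$. So the ratio is at most $(s'+a)/(s+a)$. This is non-decreasing in $a$, and we apply~\eqref{alphabeta}.
\end{proof}

\subsection*{The chaining}
\begin{proof}[Proof of Theorem~\ref{local}]
Let $\mu$ be given by Proposition~\ref{measure} and let $\delta_j=\eps(\rho_j^2-\rho_{j+1}^2)$. We apply Lemma~\ref{deviation} to every $n$, every $B_n\in\mathcal B_n$ and every sequence satisfying~\eqref{sj} such that $s_j/\delta_j$ is an integer for $1\leq j\leq n$. Since $\sum_{i\geq1}1/(4i^2)\leq1/2$, a union bound shows that with probability at least $1-\e^{-u}$,
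\begin{equation}\label{event}
\sum_{j<n}v_j\ell_j(t)-b_n\ell_n(t)\leq\log\frac1{\mu(B_n)}+u+\sum_{j=1}^n2\log\frac{2s_j}{\delta_j}
\end{equation}
for all these choices and all $t$ with $X_t=o$. We work on this event, and fix such a $t$ and a point $x\in A$. We use the branch $B_j=B_j(x)$, $0\leq j\leq J$. By (a) we have $\ell_0(t)=L_t(o)$ and $\ell_J(t)=L_t(x)$.

\emph{Choice of the parameters.} Let $h_0=0$ and $h_j=h_j^\mu(x)+u$ for $j\geq1$. Take a sequence which nearly attains $U(h)$, and add $1/\rho_j$ to its $j$-th term. This increases $\Phi$ by at most $\sum a_j/2\rho_j\leq\eps^{-C}\sqrt D$. By Lemma~\ref{U} and Proposition~\ref{measure}, we obtain a non-decreasing sequence $\theta$ with
\begin{equation}\label{theta}
\theta_j\geq1/\rho_j,\qquad\Phi(\theta,h)\leq(1+C\eps)W+\eps^{-C}\sqrt{D(1+u)}.
\end{equation}
Put
\[
r=\sqrt{2L_t(x)},\qquad\tau_j=r+(1+2\eps)\sum_{i>j}a_i\theta_i,\qquad\tilde s_j=\frac{\tau_{j-1}}{\theta_j}-(1+2\eps)\rho_{j-1}^2 .
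\]
As $\theta$ is non-decreasing, $\tilde s_j\geq r/\theta_j$ for $1\leq j\leq J$. For $1\leq j<J$,
\begin{equation}\label{stilde}
\tilde s_j+(1+2\eps)\rho_j^2=\frac{\tau_j}{\theta_j},\qquad\tilde s_{j+1}+(1+2\eps)\rho_j^2=\frac{\tau_j}{\theta_{j+1}},
\end{equation}
and in particular $\tilde s_{j+1}\leq\tilde s_j$. Let $s_j$ be a multiple of $\delta_j$ such that
\[
\tilde s_j+\eps\rho_{j+1}^2\leq s_j\leq\tilde s_j+\eps\rho_j^2 .
\]
This sequence satisfies~\eqref{sj}, and $s_1\leq\tau_0/\theta_1$. By Lemma~\ref{means} and~\eqref{stilde},
\begin{equation}\label{ratio}
\frac{\psi_j(s_j)}{\psi_j(s_{j+1})}\leq\frac{\tilde s_{j+1}+\eps\rho_{j+1}^2+(1+\eps)\rho_j^2}{\tilde s_j+\eps\rho_{j+1}^2+(1+\eps)\rho_j^2}\leq\frac{\theta_j}{\theta_{j+1}}\qquad(1\leq j<J).
\end{equation}

\emph{Elimination of the intermediate levels.} Define a non-increasing sequence by
\[
w_1=\frac1{v_0}=(1+\sigma_0)s_1,\qquad w_{j+1}=\frac{b_j}{b_j+v_j}\,w_j\quad(1\leq j<J),\qquad w_{J+1}=0 .
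\]
We have $b_j+v_j\geq\psi_j(s_{j+1})/(1+\sigma_j)$. So~\eqref{ratio} and $\sum\sigma_j\leq C\eps$ give
\begin{equation}\label{w}
w_j\leq\frac{\tau_0}{\theta_j}\prod_{i\geq0}\frac{1+\sigma_i}{1-\sigma_i}\leq(1+C\eps)\frac{\tau_0}{\theta_j}.
\end{equation}
Multiply~\eqref{event} by $w_n-w_{n+1}$ and sum over $1\leq n\leq J$. The coefficient of $\ell_0(t)$ is $v_0w_1=1$. For $1\leq j<J$, the coefficient of $\ell_j(t)$ is $v_jw_{j+1}-b_j(w_j-w_{j+1})=0$. Hence
\begin{equation}\label{sum}
L_t(o)\leq w_Jb_JL_t(x)+\sum_{j=1}^Jw_j\Bigl(h_j-h_{j-1}+2\log\frac{2s_j}{\delta_j}\Bigr).
\end{equation}
Since $\psi_J(s_J)\leq1/s_J$ and $s_J\geq r/\theta_J$, the first term is at most $(1+C\eps)\tau_0r/2$. Next, $s_j\leq s_1\leq\tau_0\rho_0$ and $\delta_j=\eps^3\lambda^{2j}\rho_0^2/64$. As $1/\theta_j\leq\rho_j$, we get
\[
\sum_{j=1}^J\frac2{\theta_j}\log\frac{2s_j}{\delta_j}\leq\eps^{-C}\rho_0\log\Bigl(2+\frac{\tau_0}{\rho_0}\Bigr)\leq\eps\tau_0+\eps^{-C}\sqrt D .
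\]
Thus~\eqref{w} and~\eqref{sum} yield
\[
L_t(o)\leq(1+C\eps)\,\tau_0\Bigl(\frac r2+\sum_{j=1}^J\frac{h_j-h_{j-1}}{\theta_j}+\eps\tau_0+\eps^{-C}\sqrt D\Bigr).
\]
Using $\sqrt{2ab}\leq a/2+b$ and the definition of $\tau_0$, we conclude that
\[
\sqrt{2L_t(o)}\leq(1+C\eps)\bigl(r+\Phi(\theta,h)\bigr)+\eps^{-C}\sqrt D .
\]
In view of~\eqref{theta}, the theorem is proved.
\end{proof}

\subsection*{Back to cover times}
\begin{proof}[Proof of Theorem~\ref{main}]
Start the chain at $o\in A$ and let $S$ be the time of its first visit to $o$ after $T_{cov}(A)$. This is an integrable stopping time with $X_S=o$, so the occupation identity~\cite[Chapter 2]{AF} gives $\E_oS=\E_oL_S(o)$. Now $L_S(o)$ is the supremum of $L_t(o)$ over the times $t<T_{cov}(A)$ at which $X_t=o$. At each such time some point of $A$ has local time zero. By Theorem~\ref{local}, for $\eps\in(0,1/2]$ and $u\geq0$,
\[
\prob_o\Bigl(\sqrt{L_S(o)}>(1+\eps)\frac W{\sqrt2}+\eps^{-C}\sqrt{D(1+u)}\Bigr)\leq\e^{-u}.
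\]
Integrating, we find a universal $C_0\geq1$ such that
\[
\cov(A)\leq(1+C\eps)\frac{W^2}2+\eps^{-C_0}D .
\]
Take $\kappa=1/(C_0+1)$ and $\eps=\min\{1/2,(D/W^2)^\kappa\}$, and recall that $D\leq CW^2$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{coro}]
The bound $W^2/2+CW^{2-2\kappa}D^\kappa$ of Theorem~\ref{main} increases with $W$ and $D$. A comparison with independent Gaussian variables of variance $D/2$ gives $W^2\leq D\log\abs A$, whence the first statement.

For the second one, let $d_s$ and $W_s$ be the commute distance and the width for $(P+P^*)/2$. It is known that $d\leq d_s$, see~\cite{DS,GL}. Indeed, with $V=M$, the two chains have the same form $\mathcal E$, and the function $f=G(\cdot,y)$ satisfies $f(y)-f(x_0)=\mathcal E(f)=d(x_0,y)$. The Dirichlet principle then gives $1/d_s(x_0,y)\leq1/d(x_0,y)$. Hence $D\leq D_s$, and $W\leq W_s$ by the Sudakov--Fernique inequality. Finally $D_s\leq2\cov_s$, so Theorem~\ref{zhai} implies $W_s^2/2\leq\cov_s+C\sqrt{D_s\cov_s}$, and the result follows.
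\end{proof}

\section*{Appendix}
We justify the first remark following Theorem~\ref{local}. Fix $p\in(0,1]$ and consider the walk on $M=A=\mathbb Z_N$ whose step equals $k\geq1$ with probability $p(1-p)^{k-1}$. Its invariant measure is uniform. Lifted to $\mathbb Z$ and started at $0$, it visits the positive integers independently, each with probability $p$. Thus for $x\neq y$
\[
\prob_x\bigl(T(y)<T^+(x)\bigr)=\frac p{1-(1-p)^2}=\frac1{2-p}.
\]
By~\eqref{escape}, all the commute times equal $(2-p)N$. The Gaussian process therefore has the same increments as a family of independent variables of variance $(1-p/2)N$. As $N\to\infty$,
\[
\frac{W^2}2\sim\Bigl(1-\frac p2\Bigr)N\log N .
\]

Let $p<1$. The number of laps needed to cover $M$ is the maximum of $N-1$ independent geometric variables, so its mean is equivalent to $\log N/\log\frac1{1-p}$. A lap contains at most $N$ visits, and $pN$ on average. By Wald's identity,
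\[
\frac{2\cov(M)}{W^2}\longrightarrow\frac p{(1-\frac p2)\log\frac1{1-p}}.
\]
The limit is the ratio of the logarithmic mean of $1-p$ and $1$ to their arithmetic mean. It takes every value in $(0,1)$ as $p$ varies.

Now let $p=1$, and let $t$ be the time of the first return to $o$ in continuous time. The variables $L_t(x)/N$ are independent standard exponentials. So $L_t(o)$ is of order $D=N$, whereas $\max_x\sqrt{L_t(x)}$ is equivalent in probability to $\sqrt{N\log N}\sim W$. Upward deviations of the square root of the local time can thus exceed $W/\sqrt2$ by a factor $\sqrt2$.

\end{document}
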